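\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainth}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\rc}{\mathsf{rc}^{\mathsf{i}}}
\newcommand{\dep}{\mathsf{dp}}
\newcommand{\POP}{\textrm{POP}$^{*}$}

\title{Deciding Polynomial Runtime Complexity\\ from the Skeleton of a Rewrite System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial path order \POP\ is a sufficient condition for polynomial innermost runtime complexity. The information it exploits is the nesting of calls in a rewrite system and the subterm relations between arguments. We call this information the \emph{skeleton} of the system, and we replace the order by a condition that is necessary and sufficient: it is decidable whether all rewrite systems with a given skeleton obey one polynomial bound in the size of the input and of the rules. No restriction is placed on recursion or on the growth of arguments. For predicative skeletons, which cover every system compatible with \POP, we also compute the optimal degree in the size of the input. It is an integer, and a single rewrite system attains it.
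\end{abstract}

\section{Introduction}

Suitably restricted, a path order bounds the length of computations in addition to proving their termination. The Main Theorem of Moser's habilitation thesis~\cite[Chapter~6]{M09}, obtained with Avanzini~\cite{AM08}, is a result of this kind. If a finite, completely defined constructor term rewrite system (TRS for short) is compatible with the \emph{polynomial path order} \POP, then its innermost runtime complexity is polynomial in the size of the so-called normal arguments. Two examples show what this theorem leaves open.

\begin{example}\label{ex:quot}
The following TRS for division is taken from~\cite{AG00}.
\begin{align*}
\m{minus}(x,\m0)&\to x & \m{minus}(\m s(x),\m s(y))&\to\m{minus}(x,y)\\
\m{quot}(\m0,\m s(y))&\to\m0 & \m{quot}(\m s(x),\m s(y))&\to\m s(\m{quot}(\m{minus}(x,y),\m s(y)))
\end{align*}
No simplification order orients the last rule. Yet linear runtime follows from nothing more than the subterm relations visible in the rules.
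\end{example}

\begin{example}\label{ex:four}
The next TRS is compatible with \POP. Normal arguments stand to the left of the semicolon.
\begin{align*}
\m{add}(\m0;y)&\to y & \m{add}(\m s(x);y)&\to\m s(\m{add}(x;y))\\
\m{mult}(\m0,y;)&\to\m0 & \m{mult}(\m s(x),y;)&\to\m{add}(y;\m{mult}(x,y;))\\
\m g(\m s(x),y;)&\to\m g(x,y;) & \m g(x,\m s(y);)&\to\m g(y,y;)\\
\m h(x;)&\to\m g(x,\m{mult}(x,x;);)
\end{align*}
The proof in~\cite{M09} produces a degree above $10^{10}$. The true degree is $4$, and it drops to $2$ if the arguments of $\m g$ in the last rule are exchanged.
\end{example}

Polynomial runtime complexity is undecidable~\cite{SS11}, so every decidable criterion has to discard information. We fix what is kept. The \emph{skeleton} of a TRS records how calls are nested, which terms are (proper) subterms of which arguments, and where constructors are applied. It forgets the patterns and the number of constructors applied. We then determine what can be concluded from a skeleton.

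First, we decide whether a skeleton forces a polynomial bound that is uniform in the size of the input and of the rules. The TRS need not be a constructor system, recursion may be nested, and arguments may grow. Second, for a class of \emph{predicative} skeletons that covers \POP, we compute the least degree that is valid for all TRSs with the given skeleton. This yields the degrees $4$ and $2$ in Example~\ref{ex:four}.

The closest earlier results are the following. Avanzini and Moser~\cite{AM13} extend \POP\ by quasi-precedences and parameter substitution. The condition remains only sufficient. The small polynomial path order of Avanzini, Eguchi and Moser~\cite{AEM15} gives the bound $O(n^d)$, where $d$ is the depth of recursion, and for each $d$ some system attains it. That order gives up multiset comparison and composition in normal arguments, so it does not apply to Example~\ref{ex:four}.

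Skeletons are in the spirit of the size-change principle~\cite{LJB01}. Colcombet, Daviaud and Zuleger~\cite{CDZ14} compute the exact rational exponent of a size-change system whose variables all stay below $n$, and Zuleger~\cite{Z15} shows that it is an integer for deterministic systems. Our Lemma~\ref{l:walk} is a variant of the latter result for variables of different magnitudes. These systems have neither increments nor calls that return values. With increments, termination is decidable for fan-in free difference constraints~\cite{BA08}, and a sound bound analysis is given in~\cite{SZV15}. Exact degrees are computable for vector addition systems~\cite{Z20}, which cannot copy or reset. The idea of a complexity analysis that is complete for an abstraction goes back to Ben-Amram, Jones and Kristiansen~\cite{BJK08}; see~\cite{BP16} for flowcharts and~\cite{BH20} for tight bounds. Their programs have no recursion, and every loop comes with a bound. As in~\cite{CDZ14,BH20}, Simon's factorisation forests are a central tool for us.

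We proceed as follows. Section~\ref{s:prelim} fixes notation and Section~\ref{s:main} states the Main Theorem. Section~\ref{s:runs} translates derivations into runs of a skeleton. The decision procedure is developed in Section~\ref{s:criterion} and the exact degree in Section~\ref{s:degree}. Section~\ref{s:pop} applies the results to \POP, and Section~\ref{s:conclusion} says what remains open.

\section{Preliminaries}\label{s:prelim}

For the basic notions of rewriting we refer to~\cite{BN98}. All TRSs are finite, and $\|\R\|\geqslant2$ denotes the total size of the rules of $\R$. Root symbols of left-hand sides are \emph{defined} and the other symbols are \emph{constructors}. A term $f(t_1,\dots,t_k)$ is \emph{basic} if $f$ is defined and no $t_i$ contains a defined symbol. By $\rc_\R(n)\in\N\cup\{\infty\}$ we denote the supremum of the lengths of innermost derivations from basic terms of size at most $n$.

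A defined symbol is \emph{matched} if it occurs below the root of a left-hand side. Constructor TRSs are those without matched symbols. We set $\dep(t)=0$ if $t$ is a variable, a constant, or has an unmatched defined symbol at its root. Otherwise $\dep(f(t_1,\dots,t_k))=1+\max_i\dep(t_i)$. On constructor terms this is the usual depth.

We use two known results, together with the decidability of monadic second-order logic (MSO for short) on finite trees~\cite{TW68}.

\begin{proposition}[Simon~\cite{S90}]\label{p:simon}
For every finite semigroup $M$ one can compute a number $H$ with the following property. Given a homomorphism from non-empty words to $M$, every non-empty word is the root of a tree of height at most $H$ such that the leaves are letters, every inner node is the concatenation of its two or more children, and the children of a node with three or more children all have the same idempotent image.
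\end{proposition}

Let $\varphi(X,x)$ be an MSO formula that is positive in $X$. Its \emph{stages} on a tree are $\varphi^0=\varnothing$ and $\varphi^{j+1}=\{u\mid\varphi(\varphi^j,u)\}$.

\begin{proposition}[Blumensath, Otto and Weyer~\cite{BOW14}]\label{p:bow}
It is decidable whether there is a $j$ such that $\varphi^j=\varphi^{j+1}$ holds on all finite labelled trees.
\end{proposition}

Only finite trees of bounded degree occur below. This case rests on the limitedness theorem of Colcombet and L\"oding for finite trees~\cite{CL08}.

\section{Main Result}\label{s:main}

\begin{definition}
A \emph{skeleton} $\Sk$ over a finite set of function symbols is a finite set of rules $f(x_1,\dots,x_k)\to e$, where
\[
e\ ::=\ x_i\ \mid\ x_i^-\ \mid\ [e_1,\dots,e_m]\ \mid\ g(e_1,\dots,e_m)\qquad(1\leqslant i\leqslant k,\ m\geqslant0).
\]
Expressions of the last two kinds are \emph{brackets} and \emph{calls}. Every symbol must have an \emph{exit rule}, that is, a rule with right-hand side $x_i$ or $[\,]$.
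\end{definition}

\begin{definition}\label{d:instance}
Relative to a left-hand side $f(l_1,\dots,l_k)$, a term $r$ \emph{fits} $e$ in the following cases.
\begin{enumerate}
\item $e=x_i$, and $r$ is a subterm of $l_i$ or a constructor term with $\dep(r\sigma)\leqslant\dep(l_i\sigma)$ for all $\sigma$.
\item $e=x_i^-$, and $r$ is a proper subterm of $l_i$ or a constructor term with $\dep(r\sigma)<\dep(l_i\sigma)$ for all $\sigma$.
\item $e=[e_1,\dots,e_m]$ and $r=\Gamma[r_1,\dots,r_m]$, where each $r_j$ fits $e_j$ and $\Gamma$ is a non-empty ground constructor context with $m$ holes, taken in any order.
\item $e=g(e_1,\dots,e_m)$ and $r=g(r_1,\dots,r_m)$, where each $r_j$ fits $e_j$.
\end{enumerate}
A TRS $\R$ whose defined symbols are the symbols of $\Sk$ is an \emph{instance} of $\Sk$ if for each rule $f(\vec l\,)\to r$ of $\R$ there is a rule $f(\vec x)\to e$ of $\Sk$ such that $r$ fits $e$, and $\Sk$ contains $f(\vec x)\to[\vec x]$ for each matched $f$. We call $\Sk$ \emph{polynomial} if there is a polynomial $p$ with $\rc_\R(n)\leqslant p(n+\|\R\|)$ for all $n$ and all instances $\R$.
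\end{definition}

Every TRS is an instance of some skeleton. With $\mid$ separating alternative right-hand sides, a skeleton for Example~\ref{ex:quot} is
\begin{align*}
\m{minus}(x_1,x_2)&\to x_1\mid\m{minus}(x_1^-,x_2^-)\\
\m{quot}(x_1,x_2)&\to[\,]\mid[\m{quot}(\m{minus}(x_1^-,x_2^-),x_2)].
\end{align*}

The next definition transfers the tiering of Bellantoni and Cook~\cite{BC92} to skeletons.

\begin{definition}
A skeleton is \emph{predicative} if its symbols have ranks in $\N$, and its argument positions are divided into \emph{normal} and \emph{safe} ones, such that the following hold.
\begin{itemize}
\item[(P1)] In a rule $f(\vec x)\to e$ all calls have smaller rank than $f$, except for at most one call of equal rank, the \emph{recursive call}.
\item[(P2)] $x_i^-$ occurs only for normal $i$. A normal argument of a call contains neither a safe variable nor the recursive call.
\item[(P3)] The normal arguments of the recursive call have the form $x_i$ or $x_i^-$.
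\item[(P4)] Recursion terminates in the size-change sense. Precisely, let a \emph{state} be a symbol with a natural number for each of its normal positions. A rule with a recursive call leads from one state to the next by evaluating the normal arguments of that call, with $x_i^-$ read as $x_i-1$. There is no infinite sequence of states.
\end{itemize}
\end{definition}

\begin{mainth}\leavevmode
\begin{enumerate}
\item It is decidable whether a skeleton is polynomial. If it is, a bounding polynomial can be computed.
\item For a predicative skeleton $\Sk$ one can compute $b,d\in\N$ with the following properties. In every instance $\R$, an innermost derivation from a basic term whose normal arguments have depth at most $n$, where $n\geqslant1$, has at most $\|\R\|^b\,n^d$ steps. Some left-linear constructor instance $\R$ satisfies $\rc_\R(n)=\Theta(n^d)$.
\item Every constructor TRS compatible with \POP\ is an instance of a predicative skeleton, which can be read off from the orientation of its rules.
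\end{enumerate}
\end{mainth}

Parts 2 and 3 give the Main Theorem of~\cite[Chapter~6]{M09}, now with the optimal degree for the skeleton. By part 2, predicative skeletons are polynomial, so the criterion of part 1 subsumes \POP. It also applies directly to rewrite systems.

\begin{corollary}
It is decidable whether a given TRS is an instance of a polynomial skeleton.
\end{corollary}
\begin{proof}
A right-hand side fits only finitely many expressions, and these can be listed. There are finitely many exit rules. Deleting rules from a skeleton only removes instances, so finitely many skeletons need to be tested.
\end{proof}

\section{Runs of a Skeleton}\label{s:runs}

Fix a skeleton $\Sk$. Unless stated otherwise, constants depend only on $\Sk$.

A \emph{label} is a rule of $\Sk$ in which one component of each non-empty bracket has been selected. A \emph{run} is a finite tree of labels in which a node has one child for each call in its rule, labelled by a rule for the called symbol. Its \emph{size} is its number of nodes.

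The \emph{slots} of a node with rule $f(x_1,\dots,x_k)\to e$ are its $k$ \emph{inputs} and the occurrences of subexpressions in $e$. The slot $e$ itself is the \emph{output}. We draw arcs
\begin{itemize}
\item from input $i$ to each $x_i$ and, with the sign $-$, to each $x_i^-$;
\item from the selected component of a bracket to the bracket, with the sign $+$;
\item from the arguments of a call to the corresponding inputs of the child, and from the output of the child to the call.
\end{itemize}
A \emph{thread} is a directed path of arcs. Each slot has at most one incoming arc, so there is a unique longest thread ending in a slot $w$, \emph{the thread of $w$}. It starts in an input of the root or in a slot $[\,]$. The \emph{output thread} of a run is the thread of the output of its root.

Arcs follow the order of call-by-value evaluation, and in this order the slots of a subrun form an interval. Hence a thread enters a subrun at most once, through an input, and can leave it only through the output, never to return.

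Given natural numbers for the inputs of the root and a \emph{gain} $C\geqslant1$, each slot receives a \emph{value}. A slot $[\,]$ has value $C$. Along a thread, $+$ adds $C$ and $-$ subtracts $1$. The run is \emph{valid} if no value is negative. Validity is preserved when the inputs or the gain increase. Let $T(n,C)$ be the supremum of the sizes of runs that are valid with all inputs equal to $n$ and gain $C$.

\begin{lemma}\label{l:sound}
Let $\R$ be an instance of $\Sk$ and $C\geqslant\|\R\|$. Let $v_1,\dots,v_k$ be normal forms and $a_i\geqslant\dep(v_i)$. If $f(\vec v)$ rewrites to $t$ in $L$ innermost steps, then some run for $f$ of size at least $L$ is valid with inputs $\vec a$ and gain $C$. If $t$ is a normal form, the run can be chosen with output value at least $\dep(t)$.
\end{lemma}
\begin{proof}
We use induction on $L$. For $L=0$ take a single node. Its rule is $f(\vec x)\to[\vec x]$ with a largest component selected if $f$ is matched, and an exit rule otherwise.

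For $L>0$ the first step contracts the root, by a rule $l\to r$ and a substitution $\sigma$. Give the root of the run a rule $f(\vec x)\to e$ such that $r$ fits $e$. Each subexpression $e'$ of $e$ corresponds to a subterm $r'$ of $r$, and the remaining $L-1$ steps induce a derivation from $r'\sigma$. Working from the inside out, we arrange that the value of $e'$ is non-negative, and is at least the depth of the result of this derivation if that result is a normal form.

If $e'$ is $x_i$ or $x_i^-$, then $r'\sigma$ is a normal form of depth at most $a_i$ or $a_i-1$, respectively. In a bracket we select a component of largest value; this suffices because $\Gamma$ adds at most $C$ to the depth. For a call whose arguments all reach normal forms, the induction hypothesis supplies the child, and its size accounts for all later steps of that call. For any other call no root step occurs and the result is not a normal form, so we attach an exit rule. Every step of the derivation is thereby counted.
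\end{proof}

\begin{lemma}\label{l:realise}
There is a constant $c$ such that for each $C$ some left-linear constructor instance $\R_C$ satisfies $\|\R_C\|\leqslant cC$ and $\rc_{\R_C}(c(n+1))\geqslant T(n,C)$ for all $n$.
\end{lemma}
\begin{proof}
We use a constant $\m0$ and a binary constructor $\m c$. A ground constructor term represents the number of symbols $\m c$ on its leftmost branch. Each label yields one rule of $\R_C$. Its $i$-th pattern $l_i$ is $\m c(y_i,z_i)$ if $x_i^-$ occurs in the label, and $y_i$ otherwise. We translate $x_i$ to $l_i$, $x_i^-$ to $y_i$, and $[\,]$ to a term of size $2C+1$ representing $C$. A non-empty bracket becomes $\m c(\cdots\m c(\m c(r,J),\m0)\cdots,\m0)$ with $C$ displayed symbols $\m c$. Here $r$ translates the selected component, and $J$ is the list, built from $\m c$ and $\m0$, of the translations of the others.

A valid run can be replayed by one innermost step per node, with each slot evaluating to a term that represents its value. The patterns match, since an input of a node containing $x_i^-$ has positive value. The number $n$ is represented by a term of size $2n+1$.
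\end{proof}

By these two lemmas, $\Sk$ is polynomial if and only if $T(N,N)$ is bounded by a polynomial in $N$.

A \emph{context} is a run in which one proper subrun is replaced by a hole. We keep the inputs and the output of the missing root as slots, so a thread may also start in the output of the hole. The \emph{type} of a run records its root symbol and two facts about its output thread: in which input it starts (or that it starts in some $[\,]$), and which signs occur on it. The type of a context records the symbols at the root and at the hole, and the same two facts for the threads of the root output and of all hole inputs.

There are finitely many types. When contexts and runs are composed, the type of the result is determined by the types of the parts. With a zero for undefined compositions, the types of contexts form a finite semigroup.

\begin{definition}
A \emph{loop} is a context of idempotent type. A \emph{lane} of a loop is a thread from an input of the root to the input of the hole with the same index, or from the output of the hole to the output of the root. A lane is \emph{rising} if it carries a $+$, and \emph{falling} if it carries a $-$ and no $+$. A \emph{block of length $m$} is a composition $U_1[U_2[\cdots U_m]]$ of loops of one and the same type, called its \emph{factors}.
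\end{definition}

Each lane of a block is the concatenation of the corresponding lanes of its factors. Proposition~\ref{p:simon} gives a constant $H$ such that for all $m\geqslant3$:
\begin{quote}
$(\ast)$\quad A composition of $m^H$ contexts contains a block of length $m$, each factor of which is composed of one or more of these contexts.
\end{quote}

\begin{lemma}\label{l:pieces}
Consider a block and a thread $p$ in a run. Cut $p$ wherever it enters or leaves a factor. With at most four exceptions, the pieces inside the factors form at most two \emph{stretches}, each following one lane of the block through consecutive factors.
\end{lemma}
\begin{proof}
The thread first crosses some consecutive boundaries of factors downwards, through inputs, and then some upwards, through outputs. Every piece between two upward crossings is a lane, and these pieces form one stretch.

Let $\pi(i)$ be the root input in which the thread of hole input $i$ starts in a factor, when there is one. By idempotence $\pi(\pi(i))=\pi(i)$. If $p$ crosses downwards through the inputs $i_1,\dots,i_s$, then $i_{j-1}=\pi(i_j)$, and hence $i_1=\dots=i_{s-1}$. This gives the other stretch. What remains is the first piece, the piece before the last downward crossing, the piece after that crossing, and the last piece.
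\end{proof}

\section{A Complete Criterion for Polynomial Runtime}\label{s:criterion}

We show that there are exactly two causes of superpolynomial growth. One is branching recursion that is not paid for. The other is an unbounded cascade of loops, each building the counter that the next consumes.

\begin{definition}
A \emph{fork} is a run with two disjoint proper subruns that have the same type as the run itself. It is \emph{guarded} if its output thread passes through both subruns and carries a $-$ but no $+$.
\end{definition}

\begin{definition}
A \emph{marked run} is a run together with a set of \emph{marked} loops in it, no two of which share a node. A marked loop $V$ \emph{feeds} a lane of a marked loop $U$ if the thread of the first slot of this lane contains a rising lane of $V$. Put $X_0=\varnothing$. Let $X_{j+1}$ consist of the marked loops that have a falling lane all of whose feeders lie in $X_j$. The \emph{level} of $U$ is the least $j$ with $U\in X_j$, and $\infty$ if there is none.
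\end{definition}

\begin{example}
All forks of $\m f(x_1)\to x_1\mid\m f(\m f(x_1^-))$ are guarded. Next consider
\begin{align*}
\m u(x_1,x_2,x_3)&\to[\,]\mid\m u(x_1^-,[x_2],x_3)\mid\m v(x_1,x_2,x_3^-)\\
\m v(x_1,x_2,x_3)&\to[\,]\mid\m v([x_1],x_2^-,x_3)\mid\m u(x_1,x_2,x_3).
\end{align*}
In a run that alternates between the middle rules of $\m u$ and $\m v$, these can be marked as loops of levels $1,2,3,\dots$. Indeed, each alternation can multiply a value by the gain.
\end{example}

\begin{theorem}\label{t:criterion}
$T(N,N)$ is polynomially bounded if and only if all forks are guarded and some $\ell\in\N$ bounds the levels of all marked loops in all marked runs.
\end{theorem}

The next two lemmas show that the conditions are necessary.

\begin{lemma}\label{l:fork}
If some fork is not guarded, then $T(N,N)\geqslant2^{\Omega(\sqrt N)}$.
\end{lemma}
\begin{proof}
Write the fork as $\tau_0=B[\tau,\tau']$ and put $\tau_{j+1}=B[\tau_j,\tau_j]$. All $\tau_j$ have the same type, and $\tau_j$ has at least $2^j$ nodes. In this proof constants may depend on $\tau_0$. Let $G_j$ be the largest number of signs $-$ on a thread of $\tau_j$ without $+$. Let $g_j$ be the same maximum over the segments of the output thread.

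We claim $g_j=O(j)$. If the output thread has no $-$, then $g_j=0$. If it passes through at most one hole of $B$, then $g_{j+1}\leqslant g_j+O(1)$. Otherwise it has a $+$, and so does each of its passages through a hole. Its longest prefix and longest suffix without $+$ then grow by $O(1)$ from $j$ to $j+1$. A segment without $+$ that is not inside one hole consists of at most one such suffix, $O(1)$ arcs of $B$, and at most one such prefix. The claim follows.

A thread that meets both holes leaves the first of them along the output thread of $\tau_j$. Thus $G_{j+1}\leqslant G_j+g_j+O(1)$, and $G_j=O(j^2)$. Finally, $\tau_j$ is valid when the inputs and the gain are at least $G_j$.
\end{proof}

\begin{lemma}\label{l:pump}
If some marked loop has level at least $\ell\geqslant1$, then $T(N,N)=\Omega(N^\ell)$.
\end{lemma}
\begin{proof}
Fix the marked run; constants may depend on it. Let $j(U)$ be the minimum of $\ell$ and the level of $U$. Replace each marked loop $U$ by a block of $M^{j(U)}$ copies of itself. The new run has at least $M^\ell$ nodes.

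Let $p$ be the thread of a slot in the new run, and let $P$ be its number of signs $+$. By Lemma~\ref{l:pieces}, $p$ consists of $O(1)$ arcs and $O(1)$ stretches. A stretch on a rising lane has $O(P)$ signs $-$. A stretch on a falling lane of $U$ has $O(M^{j(U)})$ of them, which is $O(M)$ if $j(U)=1$.

Let $j(U)\geqslant2$. Since $U\notin X_{j(U)-1}$, the lane has a feeder $V\notin X_{j(U)-2}$, and so $j(V)\geqslant j(U)-1$. Traced backwards from the stretch, $p$ reaches the first slot of the lane of the block. From there it passes through the same boundary slots of blocks as the corresponding thread of the original run, because each block has the type of the loop it replaces. Hence $p$ follows a rising lane through all copies of $V$, and $P\geqslant M^{j(U)-1}$.

In total $p$ has at most $cM(1+P)$ signs $-$, for a constant $c$. The run is therefore valid with inputs and gain $cM$.
\end{proof}

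We turn to sufficiency. Let $Q$ be the number of types of runs. We say that a node has the type of the subrun rooted at it. A subrun \emph{hangs off} a set of nodes if its root is outside the set and the parent of its root is inside.

\begin{lemma}\label{l:long}
Suppose all forks are guarded. There is a monotone polynomial $P$ with $P(m)\geqslant m$ such that, for all $m\geqslant3$, the thread of a slot either has fewer than $P(m)$ signs $+$ or contains a rising lane of a block of length $m$.
\end{lemma}
\begin{proof}
Let $p$ be the thread of a slot $w$, and assume that it contains no such lane. Put $L=(2m+4)^H$. Call a node $u$ of a downward path \emph{charged} if $p$ has a $+$ in $u$, or in a subrun hanging off the path at $u$.

No path has more than $L$ charged nodes. Otherwise we cut it into $L$ contexts, each containing a $+$ of $p$. By $(\ast)$ there is a block of length $2m+4$ with a $+$ of $p$ in each factor. By Lemma~\ref{l:pieces}, one stretch of $p$ has a $+$ in at least $m$ factors. This contradicts the assumption.

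Let $F(r)$ be the largest number of signs $+$ that $p$ has in a subrun whose output lies on $p$ and whose nodes have at most $r$ types. We put $F(0)=0$. Take such a subrun, of type $q$. The part of $p$ inside it is its output thread. If this part has a $+$, then no fork has type $q$, since forks are guarded. So the nodes of type $q$ in the subrun lie on one path from its root. The subruns hanging off that path have at most $r-1$ types, and $p$ contains the output of each of them that it meets. Therefore
\[
F(r)\leqslant cL\,(1+F(r-1)),
\]
where $c$ bounds the number of slots of a node. Finally, consider the path from the root of the whole run to the node of $w$. Again $p$ contains the output of each hanging subrun that it meets. So $p$ has at most $cL(1+F(Q))$ signs $+$, and this is bounded by a polynomial in $m$.
\end{proof}

\begin{lemma}\label{l:size}
Suppose all forks are guarded, and let $m\geqslant3$. If a run is valid with inputs and gain $N$ and contains no block of length $m$, then its size is bounded by a polynomial in $N$ and $m$.
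\end{lemma}
\begin{proof}
By $(\ast)$, each downward path has at most $m^H$ nodes. By Lemma~\ref{l:long}, all values are at most $V=N\cdot P(m)$.

Take a subrun of type $q$ and consider its lowest nodes of type $q$, that is, those without a proper descendant of type $q$. If there are several, any two of them make the subrun a fork. Its output thread then passes through all of them, has a $-$ in each of their subruns, and has no $+$. So there are at most $V$ of them. The paths leading to these nodes have at most $Vm^H$ nodes in total, and type $q$ does not occur in the subruns hanging off these paths.

Let $Z(r)$ be the largest size of a subrun with at most $r$ types, with $Z(0)=0$. We obtain $Z(r)\leqslant Vm^H(1+cZ(r-1))$. The size of the run is at most $Z(Q)$.
\end{proof}

It remains to turn a long block into a marked loop of high level. The blocks that feed it may overlap or be nested in one another, so we need a way to separate them.

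\begin{lemma}\label{l:disjoint}
Given $r$ blocks in a run, each of length at least $r$, one can choose one factor from each so that the chosen factors are pairwise disjoint.
\end{lemma}
\begin{proof}
Among all available factors choose one, say $U$, whose root is deepest, and discard its block. Factors are connected sets of nodes. So an available factor that meets $U$ contains the root of $U$. Each of the other blocks has at most one such factor. Discard these factors and repeat.
\end{proof}

\begin{lemma}\label{l:noblock}
Suppose all forks are guarded and all levels are at most $\ell$. Then the length of a block in a run that is valid with inputs and gain $N$ is bounded by a polynomial in $N$.
\end{lemma}
\begin{proof}
Let $k$ bound the number of lanes of a loop, and put $r=1+k+\dots+k^\ell$. Define $m_0=\max\{3,r\}$ and $m_{j+1}=N(P(m_j)+1)$. Then $m_\ell$ is a polynomial in $N$. Assume that the run contains a block of length $m_\ell$.

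We build a tree of blocks with this block at the root, at \emph{height} $\ell$. Suppose a block of length $m_{j+1}$ has been placed at height $j+1$, and take one of its falling lanes. The lane has at least $m_{j+1}$ signs $-$ and no $+$. Its first slot therefore has value at least $m_{j+1}$, so the thread of that slot has at least $P(m_j)$ signs $+$. By Lemma~\ref{l:long}, this thread contains a rising lane of a block of length $m_j$. We make that block a child, at height $j$.

The tree has at most $r$ vertices, and each of its blocks has length at least $r$. Use Lemma~\ref{l:disjoint} to mark one factor for each vertex. The thread of the first slot of a lane of a factor extends the thread of the first slot of the corresponding lane of its block. Hence every falling lane of a loop marked at height $j+1$ is fed by a loop marked at height $j$. By induction on $j$, a loop marked at height $j$ is not in $X_j$. So the loop marked at the root has level greater than $\ell$, a contradiction.
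\end{proof}

Theorem~\ref{t:criterion} follows from Lemmas~\ref{l:fork}, \ref{l:pump}, \ref{l:size} and~\ref{l:noblock}.

\begin{proof}[Proof of the Main Theorem, part 1]
We have to decide the two conditions of Theorem~\ref{t:criterion}. A slot is a node together with one of finitely many indices. Hence arcs, threads and types are definable in MSO on runs, and an MSO sentence expresses that all forks are guarded.

Marked loops are disjoint, so we can encode them by flagging their roots and the nodes that fill their holes. The encodings of marked runs form an MSO-definable class of finite trees. Let $\varphi(X,x)$ say:
\begin{quote}
the tree encodes a marked run, and $x$ is the root of a marked loop that has a falling lane all of whose feeders have their roots in $X$.
\end{quote}
This formula is positive in $X$, and its stages are the sets $X_j$. Apply Proposition~\ref{p:bow}. If the answer is negative, the levels are unbounded. If it is positive, find $\ell$ with $\varphi^\ell=\varphi^{\ell+1}$ on all finite trees by testing $\ell=0,1,\dots$ in turn; each test is an MSO sentence. The levels are then bounded if and only if $X_\ell$ contains all marked loops in every marked run, which is one more MSO sentence.

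Given $\ell$, the polynomials in Lemmas~\ref{l:size} and~\ref{l:noblock} are explicit. By Lemma~\ref{l:sound} they yield the bound on $\rc_\R$.
\end{proof}

\section{The Exact Degree of a Predicative Skeleton}\label{s:degree}

We first count the steps of a single recursion whose arguments have different orders of magnitude.

A \emph{register graph} is a finite directed multigraph with an initial and a final vertex. Each vertex has finitely many \emph{registers}, and each register has a \emph{scale} in $\N$. An edge assigns to each register of its target a register of its source that has the same scale, possibly with the sign $-$. Tracing a register backwards along a walk gives its \emph{thread}.

A walk from the initial vertex is \emph{$(K,n)$-admissible} if each thread of scale $a$, wherever it ends, has at most $Kn^a$ signs. It is \emph{complete} if it ends in the final vertex.

\begin{lemma}\label{l:walk}
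Suppose that for each $K$ the $(K,1)$-admissible walks have bounded length. For an edge $\varepsilon$ on a complete walk one can compute $\delta(\varepsilon),b,K_0\in\N$ such that, for all $n\geqslant1$,
\begin{enumerate}
\item[(a)] for $K\geqslant2$, each $(K,n)$-admissible complete walk uses $\varepsilon$ at most $K^bn^{\delta(\varepsilon)}$ times;
\item[(b)] some $(K_0,n)$-admissible complete walk uses $\varepsilon$ at least $n^{\delta(\varepsilon)}$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{type} of a non-empty walk records its end points and, for each register at its end, where the thread starts and whether it has a sign. With a zero added, types form a finite semigroup. Let $H$ be its height bound from Proposition~\ref{p:simon}. In a walk of idempotent type, a \emph{lane} is a thread from a register at the start to the same register at the end. The thread of any register at the end of such a walk starts in the register of a lane.

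A \emph{nest} is a sequence of walks $w_0,\dots,w_s$ with $s\leqslant H$, where $w_0$ is complete, $w_{r-1}=u_rw_rv_r$, and $w_s=\varepsilon$. Call $r$ \emph{iterable} if $w_r$ and $v_r$ have the same idempotent type. On $\{0,\dots,s\}$ we define weighted links:
\begin{itemize}
\item $r\to r-1$, of weight $0$;
\item $r-1\to r$, of weight $0$, if $r$ is not iterable;
\item $r\to t$ for $r<t$, of weight $a$, if the thread of some register of scale $a$ at the end of $w_r$ has a sign inside $w_t$.
\end{itemize}
Let $\delta_r$ be the distance from $0$ to $r$. Then $0=\delta_0\leqslant\dots\leqslant\delta_s$.

These distances are finite. Otherwise take the least $r$ with $\delta_r=\infty$. This $r$ is iterable. No lane of $w_r$ has a sign, since the lane continues through $v_r$ and would give a link $r-1\to r$. Repeating $w_r$ then produces arbitrarily long walks whose threads have boundedly many signs, contrary to the hypothesis.

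Let $\delta(\varepsilon)$ be the maximum of $\delta_s$ over all nests. The links depend only on the types of the $u_r$ and $v_r$, and on which of them are empty. So the maximum exists and is computable, together with a nest attaining it.

\smallskip
(b) Fix such a nest. Put $m_r=n^{\delta_r-\delta_{r-1}}$, $W_s=w_s$ and $W_{r-1}=u_rW_r^{m_r}v_r$. If $m_r>1$, then $r$ is iterable. So $W_r$ has the type of $w_r$, and $W_0$ uses $\varepsilon$ at least $n^{\delta_s}$ times.

For a register $x$ at the end of $w_r$, let $D_r(x)$ be the number of signs on its thread within $W_r$. If the thread of $x$ has no sign in $w_r$, then $D_r(x)=0$. Otherwise let $t\geqslant r$ be the largest index such that it has a sign inside $w_t$. We claim
\[
D_r(x)=O(n^{\delta_t-\delta_r}).
\]
This is clear for $r=s$. Let $x$ be a register at the end of $w_{r-1}$ whose thread passes the end of $w_r$ in the register $y$. If $r$ is iterable, then $y$ is the register of a lane, because $v_r$ has the type of $w_r$. In every case $D_{r-1}(x)\leqslant m_rD_r(y)+O(1)$, and the claim follows by downward induction on $r$.

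If $x$ has scale $a$, then $t=r$ or there is a link $r\to t$ of weight $a$. Thus $D_r(x)=O(n^a)$. Moreover, for iterable $r$ and the register $z$ of a lane of scale $a$ we have $m_rD_r(z)\leqslant D_{r-1}(z)=O(n^a)$.

An arbitrary thread of $W_0$ consists of $O(1)$ edges and, for each $r$, a passage through at most $m_r$ consecutive whole copies of $W_r$. In all but the last of these copies it follows a lane. By the two estimates, it has $O(n^a)$ signs if its scale is $a$. The constants are effective, and this proves (b).

\smallskip
(a) Take a $(K,n)$-admissible complete walk that uses $\varepsilon$, and a factorisation tree for it. Let $\nu(w)$ be the number of occurrences of $\varepsilon$ in a node $w$ of this tree. Choose an occurrence uniformly at random. Its ancestors form a nest. Let $k$ bound the number of registers of a vertex, and fix $c>2H+kH^2$. Call a link $r\to t$ of weight $a$ \emph{bad} if
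\[
\nu(w_r)>cKn^a\,\nu(w_t).
\]

Links of the first kind are never bad. A node of the tree has at most two children that give a non-iterable index: both children if it is binary, and the last child otherwise. So for each $r$, a bad link $r-1\to r$ of the second kind occurs with probability at most $2/c$.

Now fix $r<t$, condition on $w_r$, and take a register of scale $a$ at its end. By admissibility, its thread has a sign in at most $Kn^a$ of the descendants of $w_r$ at depth $t$. Those that would give a bad link contain at most $\nu(w_r)/c$ occurrences altogether. So this register causes a bad link $r\to t$ with probability at most $1/c$.

By the choice of $c$, some nest has no bad link. Multiplying the inequalities along a shortest path from $0$ to $s$ gives $\nu(w_0)\leqslant(cK)^Hn^{\delta_s}$. Since $K\geqslant2$, this proves (a).
\end{proof}

From now on $\Sk$ is predicative. By (P2) and induction on runs, a thread that starts in a safe input of the root never reaches a normal input of any node. The first negative value on a thread occurs in a slot $x_i^-$, with $i$ normal. So validity depends only on the gain and on the normal inputs of the root.

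Let $\vec a$ assign scales to the normal positions of a symbol. A run for this symbol is \emph{$(K,n)$-valid} if it is valid with normal inputs $Kn^{a_i}$ and gain $K$. We measure runs in two ways: $\mu_0$ is the size, and $\mu_+$ is the maximum of $1$ and the number of signs $+$ on the output thread.

\begin{lemma}\label{l:degree}
For the type $q$ of a run, scales $\vec a$, and $\mu\in\{\mu_0,\mu_+\}$, one can compute $d=d_\mu(q,\vec a)$, $b$ and $K_0$ in $\N$ such that, for all $n\geqslant1$,
\begin{enumerate}
\item[(a)] for $K\geqslant2$, each $(K,n)$-valid run of type $q$ has $\mu\leqslant K^bn^d$;
\item[(b)] some $(K_0,n)$-valid run of type $q$ has $\mu\geqslant n^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the rank of the symbol of $q$. The \emph{spine} of a run is the path that follows the recursive calls from the root. The other calls of spine nodes are \emph{side calls}. Their subruns, the \emph{side runs}, have smaller rank.

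\smallskip
\emph{The register graph.} Besides a final vertex without registers, the vertices are triples $(q',\vec a',\beta)$. Here $q'$ is a type of the same rank as $q$, the scales $\vec a'$ are taken from those in $\vec a$, and $\beta\in\{0,1\}$. The registers are the normal positions of the symbol of $q'$. The initial vertex is $(q,\vec a,1)$.

An edge leaving $(q',\vec a',\beta)$ is a label together with the type of some run for each of its calls, such that the resulting type is $q'$. Without a recursive call the edge leads to the final vertex. Otherwise its target consists of the type given to the recursive call, the scales inherited through (P3), and a new bit. This bit is $1$ if and only if $\beta=1$ and the output thread of the node passes through the recursive call. Registers are assigned as in (P3).

The runs of type $q$ correspond to complete walks together with side runs of the prescribed types. The bit says whether the output of a spine node lies on the output thread of the whole run. The walk of a $(K,n)$-valid run is $(K,n)$-admissible. A $(K,1)$-admissible walk gives a sequence of states with entries at most $K$, and by (P4) no state repeats. So Lemma~\ref{l:walk} applies.

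\smallskip
\emph{The exponent.} Fix an edge. We give scales to the normal arguments of its side calls, from the inside out. Let $e'$ be such an argument. By (P2), its thread comes from a normal input of the spine node or from some $[\,]$, and on the way it meets only side runs of calls inside $e'$. The edge determines which ones. The scale of $e'$ is the maximum of the scale of that input (or $0$ in the case of $[\,]$) and the numbers $d_{\mu_+}$ of the side calls met. These numbers are provided by the induction hypothesis, as the normal arguments of those calls already have scales. In the end each side call has both exponents $d_{\mu_0}$ and $d_{\mu_+}$.

For $\mu=\mu_0$ every edge $\varepsilon$ is \emph{relevant}, and $\omega(\varepsilon)$ is the largest $d_{\mu_0}$ of its side calls. For $\mu=\mu_+$ an edge is relevant if it leaves a vertex with $\beta=1$ and the output thread has a $+$ in the node itself or in one of its side runs. Then $\omega(\varepsilon)$ is the largest $d_{\mu_+}$ of the side calls that this thread meets. We put
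\[
d=\max\{\delta(\varepsilon)+\omega(\varepsilon)\mid\varepsilon\text{ is a relevant edge on a complete walk}\}.
\]
Throughout, $\max\varnothing=0$.

\smallskip
(a) In a $(K,n)$-valid run, a normal input of scale $a'$ on the spine has value at most $Kn^{a'}$, by (P3). We show from the inside out that a normal argument of scale $a'$ of a side call has value at most $K^{b'}n^{a'}$, for a computable constant $b'$. Once this is known for the normal arguments of a call, its side run is $(K^{b'},n)$-valid. The induction hypothesis then bounds both of its measures by $K^{O(1)}$ times the respective power of $n$. Each $+$ adds only $K$, so the bound passes to the enclosing arguments, with a larger $b'$.

Hence a spine node and its side runs contribute at most $K^{O(1)}n^{\omega(\varepsilon)}$ to $\mu$ if their edge $\varepsilon$ is relevant, and nothing otherwise. Lemma~\ref{l:walk}(a) now gives (a).

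\smallskip
(b) Any fixed run is $(K,n)$-valid for all $n$ once $K$ is large. So we may assume that a relevant edge $\varepsilon$ attains the maximum $d$. Take the walk given by Lemma~\ref{l:walk}(b) for $\varepsilon$.

If $\omega(\varepsilon)>0$, choose a side call $\gamma$ of $\varepsilon$ that attains it. At each occurrence of $\varepsilon$ we use the runs supplied by part (b) of the induction hypothesis: for $\mu$ at $\gamma$, and for $\mu_+$ at all calls inside the normal arguments of $\gamma$. At every other side call on the walk we use a run of the prescribed type that is fixed independently of $n$. The resulting run has $\mu\geqslant n^{\delta(\varepsilon)}n^{\omega(\varepsilon)}$. We have to make it $(K,n)$-valid for a constant $K$.

Suppose a slot has non-negative value for the parameter $K$, and its thread has start value $v\geqslant1$ and $P$ signs $+$. Then the thread has at most $v+KP$ signs $-$. For the parameter $\lambda K$ with $\lambda\geqslant2$ the value of the slot is therefore at least
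\begin{equation}\label{eq:slack}
(\lambda-1)(v+KP).
\end{equation}

Start with the constant from Lemma~\ref{l:walk}(b), for which the normal inputs on the spine are non-negative. After doubling it they are positive, so no slot $x_i^-$ on the spine is negative. Now treat the side calls from the inside out, at all spine nodes simultaneously. When a call is reached, the side runs inside its normal arguments are already valid, so these arguments are non-negative. Multiply the parameter by $\lambda$. By~\eqref{eq:slack}, the arguments now have value at least $\lambda-1$.

If the call is $\gamma$ or lies inside a normal argument of $\gamma$, then a normal argument of scale $a'$ even has value at least $(\lambda-1)n^{a'}$. Indeed, by the definition of its scale and our choice of side runs, $v\geqslant n^{a'}$ or $P\geqslant n^{a'}$.

In both cases a sufficiently large constant $\lambda$ makes the side run valid. The number of rounds is bounded by the number of calls in a rule, and this proves (b).
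\end{proof}

\begin{proof}[Proof of the Main Theorem, part 2]
Let $d$ be the maximum of $d_{\mu_0}(q,(1,\dots,1))$ over all types $q$ of runs, and let $b$ be the maximum of the associated constants. By Lemma~\ref{l:sound}, a derivation of length $L$ as in the theorem gives a $(\|\R\|,n)$-valid run of size at least $L$. Thus $L\leqslant\|\R\|^bn^d$ by Lemma~\ref{l:degree}(a).

By Lemma~\ref{l:degree}(b) there is a $K_0$ with $T(K_0n,K_0)\geqslant n^d$ for all $n\geqslant1$. The instance $\R_{K_0}$ of Lemma~\ref{l:realise} then has runtime complexity $\Omega(n^d)$, and hence $\Theta(n^d)$.
\end{proof}

\section{An Application: The Polynomial Path Order}\label{s:pop}

We recall the order of~\cite[Chapter~6]{M09}. Fix a precedence $>$ and a division of the argument positions into normal and safe ones, where all positions of constructors are safe. Let $s=f(s_1,\dots,s_k)$.

The auxiliary relation $s\sqsupset t$ holds in two cases. Either $s_i\sqsupseteq t$ for some $i$, where $i$ is normal or $f$ is a constructor. Or $f$ is defined, $t=g(\vec t\,)$, $f>g$, and $s\sqsupset t_j$ for all $j$. The order \POP, written $s\succ t$, holds in four cases:
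\begin{enumerate}
\item[(i)] $s\sqsupset t$;
\item[(ii)] $s_i\succeq t$ for some $i$;
\item[(iii)] $f$ is defined, $t=g(\vec t\,)$, $f>g$, and $s\succ t_{j_0}$ for some safe position $j_0$, while every other $t_j$ satisfies $s\sqsupset t_j$ or is a proper subterm of $s$ standing in a safe position;
\item[(iv)] $t=f(\vec t\,)$, the multiset of normal arguments decreases strictly, and the multiset of safe arguments decreases weakly.
\end{enumerate}

\begin{proof}[Proof of the Main Theorem, part 3]
Choose ranks that are strictly monotone in the precedence. If $s$ is a constructor term, then $s\sqsupset t$ and $s\succ t$ both say that $t$ is a proper subterm of $s$. In particular (iv) does not apply to $s$, as it has no normal arguments.

Let $l=f(l_1,\dots,l_k)$ be a left-hand side. By induction, a term $t$ with $l\sqsupset t$ fits an expression built from normal variables, brackets and calls of smaller rank. For $l\succ t$ we construct an expression that $t$ fits, by induction on the comparison.

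Case (i) has just been treated, and in case (ii) we take $x_i$. In case (iii) we take a call if $g$ is defined and a bracket otherwise, writing $x_i$ for a subterm of $l_i$. The normal arguments of the call stem from $\sqsupset$, and only the component $j_0$ can contain a recursive call.

In case (iv) each safe $t_j$ is a subterm of some $l_i$, and we write $x_i$. The strict multiset comparison divides the normal positions of $l$ into kept ones and a non-empty set of removed ones. Each kept $l_i$ is paired with exactly one equal normal $t_j$, for which we write $x_i$. Every other normal $t_j$ is a proper subterm of a removed $l_i$, and we write $x_i^-$.

Finally add the exit rules $f(\vec x)\to[\,]$. Conditions (P1)--(P3) hold by construction. A recursive call strictly decreases the multiset of numbers in a state, which gives (P4).
\end{proof}

Predicative skeletons also permit mutual recursion and computed safe arguments in the recursive call. These correspond to the quasi-precedences and the parameter substitution of~\cite{AM13}.

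\begin{example}[continued from Examples~\ref{ex:quot} and~\ref{ex:four}]\label{ex:cont}
In the skeleton for division, every node that does not carry an exit rule puts a $-$ on one and the same thread. This thread starts in the first input and has no $+$. So $T(n,C)=O(n)$ uniformly in $C$, and the skeleton is polynomial.

Example~\ref{ex:four} is an instance of the following predicative skeleton.
\begin{align*}
\m{add}(x_1;x_2)&\to x_2\mid[\m{add}(x_1^-;x_2)] &
\m g(x_1,x_2;)&\to[\,]\mid\m g(x_1^-,x_2;)\mid\m g(x_2^-,x_2^-;)\\
\m{mult}(x_1,x_2;)&\to[\,]\mid\m{add}(x_2;\m{mult}(x_1^-,x_2;)) &
\m h(x_1;)&\to[\,]\mid\m g(x_1,\m{mult}(x_1,x_1;);)
\end{align*}
On scales $(1,1)$, both the size and the output of $\m{mult}$ have exponent $2$. On scales $(a_1,a_2)$, the size of a run of $\m g$ has exponent $\max\{a_1,2a_2\}$. Hence $d=4$, and $d=2$ if the arguments of $\m g$ in the rule for $\m h$ are exchanged.
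\end{example}

\section{Conclusion}\label{s:conclusion}

We have replaced compatibility with \POP\ by a decidable condition that is necessary and sufficient at the level of skeletons, and for predicative skeletons we have computed the optimal degree.

Completeness is relative to the abstraction. Methods that use more information, such as polynomial interpretations, are not subsumed. A negative answer in part 1 of the Main Theorem rules out a polynomial bound in $n+\|\R\|$ for the class of all instances. It does not assert that one fixed instance is superpolynomial in $n$. We have not implemented the procedures, and we have not optimised their cost.

We do not know how to compute the optimal degree in $n$ for every polynomial skeleton. Outside the predicative class the degree need not be an integer. To see this, add to $\m{add}$ and $\m{mult}$ from Example~\ref{ex:cont} the rules
\begin{align*}
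\m w(x_1,x_2,x_3)&\to[\,]\mid\m w(x_1^-,[x_2],x_3)\mid\m m(\m{mult}(x_2,x_2),x_3,\m w(x_1^-,[\,],x_3))\\
\m m(x_1,x_2,x_3)&\to x_3\mid[\m m(x_1^-,x_2^-,x_3)].
\end{align*}
For a fixed gain and inputs $n$, the largest output of $\m w$ has the order of the maximum of $\sum_i\min\{y_i^2,n\}$ over positive integers $y_i$ with $\sum_iy_i=O(n)$. This is $\Theta(n^{3/2})$, since $\min\{y^2,n\}\leqslant y\sqrt n$, with equality at $y=\sqrt n$. Passing this output to a symbol of cubic cost gives $T(n,C)=\Theta(n^{9/2})$. Whether the optimal degree is always a computable rational number is left for future work.

\end{document}
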